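\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}

\title{Topology of suns in normed spaces.\\ Applications to near-best approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If $C$ is a strict sun in a finite-dimensional normed space, or more generally a strict sun with upper semi-continuous metric projection in a Banach space, we prove that $C$ admits continuous near-best approximations with arbitrarily small error. Hence $C$ is contractible and locally contractible. If it is boundedly compact, its non-empty intersections with closed balls are cell-like. This is the converse of Vlasov's theorem for strict suns. Neither strictness nor semi-continuity can be dropped: every connected finite complex has the homotopy type of a compact sun in a finite-dimensional space, and $\ell^1(\cc)$ contains a disconnected Chebyshev sun.
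\end{abstract}

\section{Introduction}
Let $X$ be a real Banach space, whose norm need not be smooth or strictly convex. We write $B(x,r)$ and $\bar B(x,r)$ for its open and closed balls. Throughout, $C$ is a non-empty closed subset of $X$. Its distance function and its metric projection are
$$d_C(x)=\inf_{y\in C}\|x-y\|,\qquad P_C(x)=\{y\in C\mid \|x-y\|=d_C(x)\}.$$

\begin{defn}
A point $y\in P_C(x)$ is a \emph{luminosity point} for $x$ if it remains a nearest point along the ray from $y$ through $x$, that is,
\begin{equation}\label{Lum}
d_C\bigl(x+t(x-y)\bigr)=(1+t)d_C(x),\text{ for all $t\geq0$.}
\end{equation}
The set $C$ is a \emph{sun} if every $x\in X$ has a luminosity point. A sun is \emph{strict} if, for every $x$, all points of $P_C(x)$ are luminosity points. It is a \emph{Chebyshev sun} if every $P_C(x)$ is a single point; it is then strict.
\end{defn}

Suns go back to Efimov \& Stechkin \cite{ES}. They take the place of convex sets in nonlinear approximation: among sets in which nearest points exist, the strict suns are those for which Kolmogorov's criterion characterizes best approximations, see \cite{BW,ATbook}. For a smooth norm every sun is convex, but for other norms this is far from true.

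The basic link with topology is a theorem of Vlasov \cite{Vlasov}: if $C$ is boundedly compact and all the sets $P_C(x)$ are acyclic, then $C$ is a sun. Here \emph{boundedly compact} means that $C$ meets closed balls in compact sets, and \emph{acyclic} refers to \v{C}ech cohomology. The converse problem, to decide how much acyclicity or connectedness a sun or a strict sun must have, is a long-standing one, even in finite dimension; see \cite{Brown87,Brown88} and the accounts in \cite{ATsurvey,ATbook}. It is the subject of this paper.

We begin with what we obtain in finite dimension. A non-empty compact subset of $X$ is \emph{cell-like} if it can be contracted to a point inside each of its neighborhoods. Such a set is acyclic for all coefficients.

\begin{thm}\label{FinDim}
Let $C$ be a strict sun in a finite-dimensional normed space. Then $C$ is contractible and locally contractible. Its non-empty intersections with open balls are contractible, and those with closed balls are cell-like. In particular, every $P_C(x)$ is acyclic.
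\end{thm}

Results of this kind were known, for all suns, in the plane and in $\ell^\infty(n)$ by work of Berens \& Hetzelt, see \cite{BH,ATsurvey}, and in the class of (BM)-spaces introduced by Brown \cite{Brown87}. For strict suns and an arbitrary norm, the closest earlier work is that of Alimov \cite{Alimov}, who treats dimension at most three. To our knowledge, the case of an arbitrary norm was open in every higher dimension.

For suns that are not strict, Koshcheev \cite{Kosh75} proved connectedness in finite dimension, and Brown \cite{Brown88} proved path connectedness and local path connectedness. On the negative side, Tsar'kov \cite{Tsarkov}, in a study of suns for polyhedral norms, found a sun in dimension four whose intersection with some ball is disconnected. This leaves the question of the topology of the sun itself. We show that connectedness is the only restriction on finite homotopy types.

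\begin{thm}\label{HomType}
Every connected finite simplicial complex is homotopy equivalent to a compact polyhedron which is a sun in a finite-dimensional space with a polyhedral norm. In particular, there is a compact sun in dimension $11$ with the homotopy type of a circle.
\end{thm}

Brown's local result does not extend to local contractibility either.

\begin{thm}\label{NotLC}
There is a sun in a normed space of dimension $12$ that is not locally contractible.
\end{thm}

We now turn to general Banach spaces. We say that $P_C$ is \emph{upper semi-continuous} if, for every $x\notin C$ and every $\theta>0$, we have $P_C(x')\subset P_C(x)+B(0,\theta)$ for all $x'$ close enough to $x$. This holds when $C$ is \emph{approximatively compact}, i.e.\ when every sequence $y_n\in C$ such that $\|x-y_n\|\to d_C(x)$ for some $x$ has a convergent subsequence. Indeed, if $x_n\to x$ and $y_n\in P_C(x_n)$, then $y_n$ is such a sequence, and its cluster points lie in $P_C(x)$. Boundedly compact sets, hence all closed sets in finite dimension, are approximatively compact.

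\begin{thm}\label{Main}
Let $C$ be a strict sun in a Banach space $X$, with $P_C$ upper semi-continuous. For every $\epsilon>0$, there is a continuous map $\varphi:X\to C$ such that
\begin{equation}\label{NearBest}
\|x-\varphi(x)\|\leq d_C(x)+\epsilon\min\bigl(1,d_C(x)\bigr),\text{ for all $x\in X$.}
\end{equation}
\end{thm}

In the language of approximation theory, $\varphi$ is both an additive and a multiplicative continuous $\epsilon$-selection. One cannot take $\epsilon=0$: a line in a three-dimensional space may fail to have a continuous selection of its metric projection, see \cite{ATbook}. Theorem \ref{FinDim} is a particular case of the next statement.

\begin{cor}\label{MainCor}
Under the hypotheses of Theorem \ref{Main}:
\begin{enumerate}[\rm (i)]
\item $C$ is a retract of $X$, and it is contractible and locally contractible;
\item every non-empty intersection of $C$ with an open ball is contractible;
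\item if $C$ is approximatively compact, every $P_C(x)$ is cell-like, and if $C$ is boundedly compact, so is every non-empty intersection of $C$ with a closed ball;
\item if $C$ is compact, every continuous map of $C$ into itself has a fixed point.
\end{enumerate}
\end{cor}

Koshcheev \cite{Kosh79} constructed a disconnected sun in infinite dimension, and Klee \cite{Klee} a discrete Chebyshev set in $\ell^1(\cc)$, where $\cc$ is the cardinality of the continuum. Klee's set is not a sun, and neither are the nonconvex Chebyshev sets recently found in Hilbert spaces \cite{Hilbert}. As far as we know, it was undecided whether a strict sun can be disconnected. Our last result answers this, and shows that semi-continuity is needed in Theorem \ref{Main}.

\begin{thm}\label{Disc}
The space $\ell^1(\cc)$ contains a disconnected Chebyshev sun.
\end{thm}

The proof of Theorem \ref{Main} has parallels with the work of Cannarsa, Cheng \& Fathi \cite{CCF}, from which we take the viewpoint of Aubry sets and calibrated curves. They apply the positive Lax-Oleinik operator to a negative Lax-Oleinik evolution, use the maximizer as a homotopy that follows calibrated curves, and compose such homotopies to obtain local contractibility and global homotopy types. They study the singular set, which lies outside the Aubry set. A sun is the opposite extreme, where every point outside $C$ lies on a calibrated ray. For a general norm we lose semiconcavity, and with it the uniqueness of the maximizer. What we find instead, for a strict sun, is a \emph{convex} set of maximizers (Proposition \ref{Convex}). This is enough to build a flow which is almost calibrated. Since a flow can be run backwards, it then gives information on $C$ itself.

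\section{Background}
\subsection{The Lax-Oleinik semi-groups and their maximizers}
For the Lagrangian $L(v)=\|v\|^2/2$, the minimal action between $x$ and $z$ in time $t$ is $\|x-z\|^2/(2t)$. The Lax-Oleinik semi-groups are therefore
$$T^-_tu(x)=\inf_{z\in X}u(z)+\frac{\|x-z\|^2}{2t},\qquad T^+_su(x)=\sup_{z\in X}u(z)-\frac{\|x-z\|^2}{2s}.$$
If $\chi_C$ is $0$ on $C$ and $+\infty$ elsewhere, then $T^-_t\chi_C=d_C^2/(2t)$. The function which defines the homotopy of \cite{CCF} is
\begin{equation}\label{Commut}
T^+_sT^-_{t+s}\chi_C(x)=\sup_{z\in X}\frac{d_C(z)^2}{2(t+s)}-\frac{\|x-z\|^2}{2s}.
\end{equation}
For $\lambda\geq0$, set
$$\M_\lambda(x)=\{z\in X\mid \|z-x\|=\lambda d_C(x)\text{ and }d_C(z)=(1+\lambda)d_C(x)\}.$$
Since $d_C$ is $1$-Lipschitz, a point $z$ is in $\M_\lambda(x)$ as soon as $\|z-x\|\leq\lambda d_C(x)$ and $d_C(z)\geq(1+\lambda)d_C(x)$. From $d_C(z)\leq d_C(x)+\|z-x\|$ and the identity
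$$\frac{a^2}{t}+\frac{b^2}{s}-\frac{(a+b)^2}{t+s}=\frac{(sa-tb)^2}{st(t+s)},$$
we see that \eqref{Commut} is at most $d_C(x)^2/(2t)$, and that this value is reached exactly at the points of $\M_{s/t}(x)$. By \eqref{Lum}, a point $y\in P_C(x)$ is a luminosity point for $x$ if and only if $x+\lambda(x-y)\in\M_\lambda(x)$ for all $\lambda\geq0$. So, for a sun, $\M_{s/t}(x)$ is non-empty and is the set of maximizers in \eqref{Commut}.

These sets are stable under composition.

\begin{lem}\label{Comp}
If $z\in\M_\lambda(x)$, then $P_C(x)\subset P_C(z)$, and $\M_\mu(z)\subset\M_{\lambda+\mu+\lambda\mu}(x)$ for every $\mu\geq0$.
\end{lem}
\begin{proof}
For $y\in P_C(x)$, we have $\|z-y\|\leq(1+\lambda)d_C(x)=d_C(z)$. For $w\in\M_\mu(z)$, we have $\|w-x\|\leq(\lambda+\mu(1+\lambda))d_C(x)$ and $d_C(w)=(1+\mu)(1+\lambda)d_C(x)$.
\end{proof}

\subsection{Convex sets of maximizers}
The next proposition is the only place where strictness is used. It contains the fact, which we believe is classical, that $P_C(x)$ lies in a convex subset of the sphere of center $x$ and radius $d_C(x)$.

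\begin{prop}\label{Convex}
If $C$ is a strict sun, then $x+\lambda(x-y)\in\M_\lambda(x)$ for all $x\in X$, all $y\in\conv P_C(x)$ and all $\lambda\geq0$.
\end{prop}
\begin{proof}
We show by induction on $k$ that, for $y_1,\dots,y_k\in P_C(x)$ and $\lambda_1,\dots,\lambda_k\geq0$,
$$x+\sum_{i\leq k}\lambda_i(x-y_i)\in\M_{\lambda_1+\dots+\lambda_k}(x).$$
This is clear for $k=0$. For $k\geq1$, set
$$\mu=\lambda_k,\qquad\lambda=\sum_{i<k}\frac{\lambda_i}{1+\mu},\qquad z=x+\sum_{i<k}\frac{\lambda_i}{1+\mu}(x-y_i).$$
By induction, $z\in\M_\lambda(x)$. By Lemma \ref{Comp}, $y_k\in P_C(z)$. Since the sun is strict, $y_k$ is a luminosity point for $z$. Hence
$$z+\mu(z-y_k)\in\M_\mu(z)\subset\M_{\lambda+\mu+\lambda\mu}(x).$$
It remains to note that $z+\mu(z-y_k)=x+\sum_{i\leq k}\lambda_i(x-y_i)$ and that $\lambda+\mu+\lambda\mu=\sum_{i\leq k}\lambda_i$.
\end{proof}

\begin{exe}
In $\ell^\infty(2)$, the union of the two axes is a sun. The points $(2,0)$ and $(0,2)$ are both nearest to $x=(1,1)$, and their midpoint is $x$. So Proposition \ref{Convex} fails for general suns.
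\end{exe}

\begin{defn}[Calibrating field]\label{Field}
A calibrating field for $C$ assigns to each $x\notin C$ a non-empty convex set $\F(x)$ of unit vectors such that:
\begin{enumerate}[(1)]
\item $d_C(x+tu)=d_C(x)+t$, for all $u\in\F(x)$ and $t\geq0$;
\item for every $x\notin C$ and $\theta>0$, we have $\F(x')\subset\F(x)+B(0,\theta)$ for all $x'$ close enough to $x$.
\end{enumerate}
\end{defn}

\begin{cor}\label{ExistField}
A strict sun with upper semi-continuous metric projection has the calibrating field
$$\F(x)=\left\{\frac{x-y}{d_C(x)}\;\Big|\; y\in\conv P_C(x)\right\}.$$
\end{cor}
\begin{proof}
By Proposition \ref{Convex}, these are unit vectors and they satisfy (1). Suppose $x'\notin C$ and $P_C(x')\subset P_C(x)+B(0,\theta)$. For $y'\in\conv P_C(x')$, there is $y\in\conv P_C(x)$ with $\|y-y'\|<\theta$. The corresponding vectors $u'\in\F(x')$ and $u\in\F(x)$ satisfy
$$d_C(x)(u'-u)=\bigl(d_C(x)-d_C(x')\bigr)u'+(x'-x)-(y'-y).$$
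Therefore $\|u'-u\|\leq(2\|x'-x\|+\theta)/d_C(x)$, which gives (2).
\end{proof}

\section{Local and global contractibility}
By Corollary \ref{ExistField}, it suffices to prove Theorem \ref{Main} in the following form.

\begin{thm}\label{MainGen}
If the closed set $C$ has a calibrating field, then for every $\epsilon>0$ there is a continuous map $\varphi:X\to C$ satisfying \eqref{NearBest}.
\end{thm}

We will use maps that resemble an approximate, time-reversed version of the adapted homotopies of \cite{CCF}.

\begin{defn}[$\eta$-adapted homotopy]
A continuous map $G$, defined on $\{(x,s)\mid x\notin C,\ 0\leq s<d_C(x)\}$ and with values in $X$, is $\eta$-adapted if, on this set,
\begin{enumerate}[(1)]
\item $\|G(x,s)-x\|\leq s$;
\item $d_C(G(x,s))\leq d_C(x)-s+\eta(1+s)$.
\end{enumerate}
\end{defn}

The existence of such homotopies is the main step. It is proved in \S\ref{SecHom}.

\begin{lem}\label{HomLoc}
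If $C$ has a calibrating field, there is an $\eta$-adapted homotopy for every $\eta\in{}]0,1[$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{MainGen}]
We may assume $\epsilon\leq1$. For $k\in\mathbb Z$, set
$$\epsilon_k=\frac{\epsilon}{3}2^{-|k|},\qquad V_k=\{x\in X\mid d_C(x)\leq2^{k+1}\}.$$
Then $\sum_k\epsilon_k=\epsilon$ and $\epsilon_k\leq\epsilon2^k/3$. Let $G_k$ be an $\eta_k$-adapted homotopy, with $\eta_k(1+2^{k+2})\leq\epsilon_k$. Define a continuous map $\psi_k$ on $V_{k+1}$ by
$$\psi_k(x)=\begin{cases}x,&\text{if $d_C(x)\leq2^k$,}\\ G_k\bigl(x,d_C(x)-2^k\bigr),&\text{if $d_C(x)\geq2^k$.}\end{cases}$$
In the second case, $\|x-\psi_k(x)\|\leq d_C(x)-2^k$ and $d_C(\psi_k(x))\leq2^k+\epsilon_k$. Hence $\psi_k$ maps $V_{k+1}$ into $V_k$, it moves points by at most $2^{k+2}$, and
\begin{equation}\label{Step}
\|x-\psi_k(x)\|+d_C(\psi_k(x))\leq d_C(x)+\epsilon_k.
\end{equation}

For $x\in X$, set $\varphi_k(x)=\psi_k\circ\psi_{k+1}\circ\dots\circ\psi_n(x)$, where $n\geq k$ is any integer such that $x\in V_n$. This does not depend on $n$, because $\psi_{n+1}$ is the identity on $V_n$. The map $\varphi_k:X\to V_k$ is continuous, it is the identity on $C$, and $\|\varphi_k-\varphi_{k+1}\|\leq2^{k+2}$ everywhere. As $k\to-\infty$, the maps $\varphi_k$ therefore converge uniformly to a continuous map $\varphi:X\to C$, which is the identity on $C$.

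If $x\notin C$, choose $n$ with $2^n<d_C(x)\leq2^{n+1}$. Adding the inequalities \eqref{Step} along the composition, we get
$$\|x-\varphi(x)\|\leq d_C(x)+\sum_{k\leq n}\epsilon_k\leq d_C(x)+\epsilon\min\left(1,\frac{2^{n+1}}3\right),$$
and \eqref{NearBest} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
A map $\varphi$ satisfying \eqref{NearBest} is a retraction of $X$ onto $C$. Given $z\in X$, consider
$$H(y,t)=\varphi\bigl(y+t(z-y)\bigr),\qquad y\in C,\ t\in[0,1].$$
It contracts $C$ to the point $\varphi(z)$. Since $d_C(y+t(z-y))\leq t\|z-y\|$, we have
$$\|H(y,t)-z\|\leq(1+\epsilon)t\|z-y\|+(1-t)\|z-y\|\leq(1+\epsilon)\|z-y\|.$$
Consequently, for all $r\geq0$ and $\epsilon>0$,
\begin{equation}\label{Contr}
C\cap\bar B(z,r)\text{ is contractible inside }C\cap\bar B(z,(1+\epsilon)r),
\end{equation}
when it is not empty. This proves (i).

By \eqref{Contr}, every non-empty compact subset of $U=C\cap B(z,r)$ is contractible inside $U$. So $U$ is path connected and its homotopy groups vanish. Moreover, $U$ is a retract of the open subset $\varphi^{-1}(U)$ of $X$, hence a metrizable absolute neighborhood retract. By Whitehead's theorem for such spaces, see \cite{Palais}, it is contractible. This proves (ii).

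In (iii), the set under consideration is $K=C\cap\bar B(z,r)$, with $r=d_C(z)$ in the first case. In both cases, every sequence $y_n\in C$ with $\limsup\|y_n-z\|\leq r$ has a subsequence converging to a point of $K$. So $K$ is compact, and each of its neighborhoods contains $C\cap\bar B(z,(1+\epsilon)r)$ for $\epsilon$ small. We conclude by \eqref{Contr}.

For (iv), given a continuous map $f:C\to C$, apply Schauder's theorem to $f\circ\varphi$ on the closed convex hull of $C$, which is compact.
\end{proof}

\section{Proof of Lemma \ref{HomLoc}}\label{SecHom}
Let $\F$ be a calibrating field. Set $\Omega=X\setminus C$ and $\theta=\eta/18$. For each $p\in\Omega$, choose $\delta(p)$ with $0<\delta(p)\leq\min(\eta,d_C(p))$ and
\begin{equation}\label{DefDelta}
\F(x)\subset\F(p)+B(0,\theta),\text{ for all $x\in B(p,\delta(p))$.}
\end{equation}
We approximate $\F$ by a vector field, as in Cellina's approximate selection theorem \cite{Cellina}, but with balls much smaller than those in \eqref{DefDelta}.

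Let $(U_i)$ be a locally finite open cover of $\Omega$, with $U_i\subset B(p_i,\theta\delta(p_i))$ for some $p_i\in\Omega$. Normalizing the distance functions to the sets $X\setminus U_i$, we obtain a locally Lipschitz partition of unity $(\rho_i)$ on $\Omega$, with $\rho_i=0$ outside $U_i$. Choose $u_i\in\F(p_i)$, and define
$$W(x)=\sum_i\rho_i(x)u_i.$$
The vector field $W$ is locally Lipschitz on $\Omega$, and $\|W\|\leq1$. We do not claim that $d_C$ increases along $W$ infinitesimally. We will show that it does so at a suitable scale, which depends on the point.

\begin{claim}\label{Scale}
To each $x\in\Omega$ we can associate $p\in\Omega$ and $\tau(x)\in{}]0,\eta/4]$ such that $\|x-p\|<8\theta\tau(x)$, the ball $\bar B(x,\tau(x))$ is contained in $\Omega$, and $W$ maps this ball into $\F(p)+B(0,\theta)$. Moreover, $\tau$ is bounded away from $0$ on compact subsets of $\Omega$.
\end{claim}
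\begin{proof}
Set
$$\sigma(x)=\sup\{\delta(p)\mid p\in\Omega,\ \|x-p\|<2\theta\delta(p)\}.$$
Then $\sigma\leq\eta$, and $\sigma\geq\delta(p)$ on $B(p,2\theta\delta(p))$. So $\sigma$ is bounded away from $0$ on compact subsets of $\Omega$. Choose $p$ with $\|x-p\|<2\theta\delta(p)$ and $\delta(p)>\sigma(x)/2$, and set $\tau=\tau(x)=\delta(p)/4$. We have
$$\|x-p\|<8\theta\tau<\tau,\qquad\sigma(x)<8\tau.$$
In particular, $\bar B(x,\tau)\subset B(p,\delta(p))\subset\Omega$.

Suppose that $U_i$ meets $\bar B(x,\tau)$. Then $\|x-p_i\|<\tau+\theta\delta(p_i)$. If we had $\theta\delta(p_i)\geq\tau$, this would give $\|x-p_i\|<2\theta\delta(p_i)$. Hence $\delta(p_i)\leq\sigma(x)<8\tau$ and $\theta\delta(p_i)<\tau$, a contradiction. So $\theta\delta(p_i)<\tau$, and $\|p-p_i\|<3\tau<\delta(p)$. By \eqref{DefDelta}, the vector $u_i$ is in $\F(p)+B(0,\theta)$. This set is convex, so it contains the values of $W$ on $\bar B(x,\tau)$.
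\end{proof}

\begin{claim}\label{Almost}
Every integral curve $\gamma:[0,T]\to\Omega$ of $W$ satisfies
$$d_C(\gamma(T))\geq d_C(\gamma(0))+(1-\eta)T-\eta.$$
\end{claim}
\begin{proof}
Let $x=\gamma(t)$, let $p$ and $\tau=\tau(x)$ be given by Claim \ref{Scale}, and assume $t+\tau\leq T$. On $[t,t+\tau]$, the curve stays in $\bar B(x,\tau)$. Its mean velocity there is thus in the closure of the convex set $\F(p)+B(0,\theta)$. So there is $u\in\F(p)$ with $\|\gamma(t+\tau)-x-\tau u\|\leq2\theta\tau$. Since $d_C(p+\tau u)=d_C(p)+\tau$, we obtain
\begin{align*}
d_C(\gamma(t+\tau))&\geq d_C(p+\tau u)-\|x-p\|-2\theta\tau\\
&\geq d_C(x)+\tau-2\|x-p\|-2\theta\tau\\
&\geq d_C(x)+(1-\eta)\tau.
\end{align*}

Now set $t_0=0$ and $t_{j+1}=t_j+\tau(\gamma(t_j))$, as long as this number is at most $T$. As $\gamma([0,T])$ is compact, the process stops at some $t_m$, and $T-t_m<\eta/4$. We add the estimates on the intervals $[t_j,t_{j+1}]$, and use that $d_C\circ\gamma$ is $1$-Lipschitz on $[t_m,T]$. This gives
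$$d_C(\gamma(T))-d_C(\gamma(0))\geq(1-\eta)t_m-(T-t_m)\geq(1-\eta)T-\eta/2.\qedhere$$
\end{proof}

\begin{proof}[End of the proof of Lemma \ref{HomLoc}]
Let $s\mapsto G(x,s)$ be the integral curve of $-W$ starting at $x\in\Omega$. It is $1$-Lipschitz. If it ceased to exist at a time $s<d_C(x)$, it would have a limit in $\bar B(x,s)\subset\Omega$ by completeness, and could be continued. So it is defined for $0\leq s<d_C(x)$, and $\|G(x,s)-x\|\leq s$. The map $G$ is continuous, being the flow of a locally Lipschitz vector field. Finally, Claim \ref{Almost}, applied to $\gamma(t)=G(x,s-t)$ on $[0,s]$, gives
$$d_C(G(x,s))\leq d_C(x)-s+\eta(1+s).\qedhere$$
\end{proof}

\section{Constructions of suns with prescribed homotopy type}\label{SecType}
We now prove Theorem \ref{HomType}. The simplest case is the following.

\begin{exe}\label{Circle}
Let $E$ be the affine space of real $3\times4$ matrices whose entries add up to $1$, with the distance given by the supremum norm. Let $C\subset E$ be the set of matrices with non-negative entries and at least one zero row. It is the union of three simplices, which meet pairwise but have no common point. So it has the homotopy type of a circle. Proposition \ref{PropSun} below shows that it is a sun. Note that the cyclic permutation of the rows has no fixed point in $C$.
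\end{exe}

The construction uses the function ``minimum over the rows of the maximum in the row''. It is borrowed from the AND--OR function of Boolean complexity, whose value can always be certified by a few entries although its simplicial complex is not contractible; see \cite{KSS} for the role of topology in that subject.

Let $K$ be a connected finite simplicial complex, with vertex set $A$. If some two vertices are not joined by an edge, there are by connectedness vertices $a,b,c$ such that $ab$ and $bc$ are edges and $ac$ is not. Adding the edge $ac$ and the triangle $abc$ is an elementary expansion, so it preserves the homotopy type. We may therefore assume that any two vertices are joined by an edge. We may also assume that $A$ is not a simplex of $K$, since a point is a sun.

Let $\mathcal N$ be the family of non-empty subsets of $A$ that are not simplices of $K$. Then $A\in\mathcal N$, and $|N|\geq3$ for every $N\in\mathcal N$. Set
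$$I=\{(N,a,j)\mid N\in\mathcal N,\ a\in N,\ 1\leq j\leq4\}.$$
The \emph{block} $I_N$ consists of the indices whose first entry is $N$. The \emph{row} $I^a$, which is not empty, consists of those whose second entry is $a$. Define
\begin{gather*}
E=\Bigl\{z\in\R^I\;\Big|\;\sum_{i\in I_N}z_i=1\text{ for all }N\in\mathcal N\Bigr\},\qquad S=\{z\in E\mid z_i\geq0\text{ for all }i\},\\
C_a=\{z\in S\mid z_i=0\text{ for all }i\in I^a\},\qquad C=\bigcup_{a\in A}C_a.
\end{gather*}
We give $E$ the distance of the supremum norm. After a translation, it is a normed space with a polyhedral norm.

\begin{prop}\label{PropSun}
The compact polyhedron $C$ is a sun in $E$.
\end{prop}
\begin{proof}
The function $\phi(z)=\min_{a\in A}\max_{i\in I^a}z_i$ is $1$-Lipschitz and vanishes on $C$. Hence
\begin{equation}\label{LowerB}
d_C\geq\max(d_S,\phi).
\end{equation}
Fix $x\in E$, and set $r=\max(d_S(x),\phi(x))$. In each row $I^a$, choose an index $i(a)$ at which $x_i$ is largest. Choose $a_0$ with $x_{i(a_0)}=\phi(x)$, and set $J=I^{a_0}\cup\{i(a)\mid a\in A\}$. Since $|N|\geq3$, we have
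\begin{equation}\label{Half}
|J\cap I_N|\leq4+(|N|-1)\leq2|N|=|I_N|/2.
\end{equation}
Define
$$l_i=\max(x_i-r,0),\qquad h_i=\begin{cases}l_i,&\text{if $i\in J$,}\\ x_i+r,&\text{if $i\notin J$.}\end{cases}$$
There is $w\in S$ with $\|w-x\|\leq r$, and it satisfies $l_i\leq w_i\leq x_i+r$. Therefore $l_i\leq h_i\leq x_i+r$, and $\sum_{I_N}l_i\leq1$. On the other hand, by \eqref{Half},
$$\sum_{i\in I_N}h_i\geq1-r|J\cap I_N|+r|I_N\setminus J|\geq1.$$
So there is $y\in E$ with $l_i\leq y_i\leq h_i$ for all $i$. This point is in $S$, and $\|x-y\|\leq r$. For $i\in I^{a_0}$, we have $x_i\leq r$, hence $y_i=l_i=0$. Thus $y\in C$, and \eqref{LowerB} shows that $d_C(x)=r$ and $y\in P_C(x)$.

It remains to prove that $x^t=x+t(x-y)$ satisfies $d_C(x^t)\geq(1+t)r$, for $t\geq0$. If $r=d_S(x)$, the convexity of $S$ gives, for every $z\in S$,
$$\|x^t-z\|=(1+t)\left\|x-\frac{ty+z}{1+t}\right\|\geq(1+t)r.$$
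If $r=\phi(x)$, then for every $a$ we have $x_{i(a)}\geq r$, hence $y_{i(a)}=x_{i(a)}-r$ and $x^t_{i(a)}\geq(1+t)r$. So $\phi(x^t)\geq(1+t)r$. In both cases we conclude by \eqref{LowerB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HomType}]
For a non-empty $A'\subset A$, the intersection $\bigcap_{a\in A'}C_a$ is non-empty exactly when each block contains an index outside the rows $I^a$, $a\in A'$. This means that $A'$ contains no element of $\mathcal N$, i.e.\ that $A'$ is a simplex of $K$. Hence $K$ is the nerve of the family $(C_a)$. The $C_a$ are faces of the polytope $S$. By the nerve theorem \cite{Bjorner}, a finite union of faces of a polytope is homotopy equivalent to the nerve of these faces. So $C$ is homotopy equivalent to $K$. When $K$ is the boundary of a triangle, we obtain Example \ref{Circle}, in dimension $11$.
\end{proof}

\section{More on local contractibility}
By letting the size of the hole in Example \ref{Circle} depend on a parameter, we obtain arbitrarily small essential spheres.

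\begin{proof}[Proof of Theorem \ref{NotLC}]
Let $Y$ be the space of $3\times4$ matrices whose entries add up to $0$, with the supremum norm, and set $\phi(z)=\min_a\max_jz_{aj}$. Let $h:\R\to\R$ be the distance function to $\{0\}\cup\{1/k\mid k\geq1\}$. On $X=Y\times\R$, with the norm $\|z\|+|s|$, the function $\Phi(z,s)=\phi(z)+h(s)$ is $1$-Lipschitz. Set $C=\{\Phi\leq0\}$, so that $d_C\geq\Phi$.

Given $z\in Y$, choose a row which realizes the minimum in $\phi(z)$, and a largest entry in each of the two other rows. Let $u$ be equal to $1$ at these six positions, and to $-1$ at the six others. Then $u$ is a unit vector of $Y$, and $\phi(z+tu)=\phi(z)+t$ for all $t\in\R$. It follows that, if $r=\Phi(z,s)>0$, the point $(z-ru,s)$ is a luminosity point for $(z,s)$. So $C$ is a sun.

Let $Q=\{w\in\R^3\mid w_1+w_2+w_3=0\}$. Let $\pi:Y\to Q$ take the means of the rows, and let $\iota:Q\to Y$ give the matrices with constant rows, so that $\pi\circ\iota$ is the identity. The set
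$$D_k=\Bigl\{(w,s)\in Q\times\R\;\Big|\;\frac1{k+1}\leq s\leq\frac1k,\ \min_aw_a\geq-h(s)\Bigr\}$$
is a triangular bipyramid. Its interior contains $(0,m_k)$, where $m_k$ is the midpoint of $[1/(k+1),1/k]$. On its boundary, $\min_aw_a=-h(s)$. Therefore the sphere $\Sigma_k=(\iota\times\mathrm{id})(\partial D_k)$ lies in $C$.

If $\pi(z)=0$, then $\phi(z)\geq0$. Since $h(m_k)>0$, the map $\pi\times\mathrm{id}$ sends $C$ into the complement of $(0,m_k)$, where $\partial D_k$ is not contractible. Hence $\Sigma_k$ is not contractible in $C$. As the spheres $\Sigma_k$ shrink to the point $(0,0)\in C$, the sun $C$ is not locally contractible.
\end{proof}

\section{A disconnected Chebyshev sun}
Following Klee \cite{Klee}, we run through the points of an $\ell^1$-space by transfinite induction, and use a new coordinate for each point that needs one. Here the new coordinate provides a calibrated line through that point. The difficulty is to keep nearest points unique at limit stages.

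For a real function $f$ on a normed space, set
$$\Delta_f(z,z')=\|z-z'\|-|f(z)-f(z')|.$$
The successor step uses the following lemma, which is proved in Appendix \ref{App}.

\begin{lem}\label{Ext}
Let $f\geq g$ be $1$-Lipschitz functions on a normed space $Y$, which agree at no more than one point. There is a function $E=E_{f,g}:Y\times[0,+\infty[{}\to\R$, with $E(\cdot,0)=f$, such that:
\begin{enumerate}[\rm (a)]
\item $s\mapsto E(z,s)$ is $C^1$, and its derivative is identically $1$ if $f(z)=g(z)$, and lies in $]0,1[$ otherwise;
\item $E(z,s)\geq s+e^{-s}f(z)+(1-e^{-s})g(z)$;
\item $\Delta_{E(\cdot,s)}(z,z')\geq e^{-s}\Delta_f(z,z')$, and the left hand side is positive if $s>0$ and $z\neq z'$.
\end{enumerate}
\end{lem}

We view $\cc$ as an initial ordinal. Let $(e_\alpha)_{\alpha<\cc}$ be the canonical basis of $\ell^1(\cc)$, and let $\pi_\beta$ be the projection on the coordinates $<\beta$. Since $\ell^1(\cc)$ has cardinality $\cc$, we can list its points as $(x_\alpha)_{1\leq\alpha<\cc}$, in such a way that each point occurs for arbitrarily large $\alpha$.

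For $1\leq\alpha\leq\cc$, we construct a set $\Gamma_\alpha\subset\alpha$ and two $1$-Lipschitz functions $p,q$ on $X_\alpha=\ell^1(\Gamma_\alpha)$. For $1\leq\beta<\alpha$, we will have $\Gamma_\beta=\Gamma_\alpha\cap\beta$, and the functions on $X_\alpha$ will extend those on $X_\beta$. Each $\gamma\in\Gamma_\alpha\setminus\{0\}$ will satisfy $x_\gamma\in X_\gamma$, and we call $\Lambda_\gamma=x_\gamma+\R e_\gamma$ a \emph{marked line}. We require, for $f\in\{p,q\}$ and $z,z'\in X_\alpha$:
\begin{enumerate}[(P1)]
\item $\Delta_f(z,z')\geq e^{-\|z-\pi_\beta z\|}\Delta_f(\pi_\beta z,\pi_\beta z')$, for $1\leq\beta\leq\alpha$;
\item $p(z)+q(z)\geq2e^{-\|z\|}$;
\item if $z\neq z'$ and $\Delta_f(z,z')=0$, then some marked line contains $z$ and $z'$;
\item the marked lines are pairwise disjoint, and for each of them there is $r_\gamma>0$ such that, after exchanging $p$ and $q$ if necessary,
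$$p(x_\gamma+se_\gamma)=r_\gamma+s,\qquad q(x_\gamma+se_\gamma)\geq r_\gamma+\max(s,0),\qquad\text{for all $s\in\R$.}$$
\end{enumerate}
We start with $\Gamma_1=\{0\}$, $p(te_0)=1+t/2$ and $q(te_0)=1-t/2$.

\medskip
\noindent\emph{Successor step.} Write $x=x_\alpha$ and $e=e_\alpha$. Suppose that $x\in X_\alpha$, that $x$ is on no marked line, and that $p(x)$ and $q(x)$ are positive. If one of these conditions fails, we set $\Gamma_{\alpha+1}=\Gamma_\alpha$ and change nothing. Otherwise, we set $\Gamma_{\alpha+1}=\Gamma_\alpha\cup\{\alpha\}$. By symmetry, we may assume $p(x)\leq q(x)$.

For $f\in\{p,-p,q\}$, set $f^x(z)=f(x)-\|z-x\|$. By (P3), we have $f>f^x$ on $X_\alpha\setminus\{x\}$, and by (P2), we have $q>-p$. So Lemma \ref{Ext} allows us to define, for $z\in X_\alpha$ and $s\geq0$,
\begin{align*}
p(z+se)&=E_{p,p^x}(z,s),& p(z-se)&=-E_{-p,(-p)^x}(z,s),\\
q(z+se)&=E_{q,q^x}(z,s),& q(z-se)&=E_{q,-p}(z,s).
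\end{align*}

By (a), the new line $\Lambda_\alpha$ satisfies (P4) with $r_\alpha=p(x)$. It misses the earlier lines, since it meets $X_\alpha$ only at $x$. For $s\geq0$, (a) gives $(p+q)(z+se)\geq(p+q)(z)$, while (a) and (b) give
$$(p+q)(z-se)\geq p(z)-s+s+e^{-s}q(z)-(1-e^{-s})p(z)=e^{-s}(p+q)(z).$$
This proves (P2).

Since the norm is an $\ell^1$-norm, for $f\in\{p,q\}$, $z,z'\in X_\alpha$ and $s,s'\in\R$, we have
\begin{equation}\label{Split}
\Delta_f(z+se,z'+s'e)\geq\Delta_f(z+se,z'+se)+\Delta_f(z'+se,z'+s'e).
\end{equation}
By (c), the first term on the right is at least $e^{-|s|}\Delta_f(z,z')$. By (a), the second is non-negative. Hence $f$ is $1$-Lipschitz, and (P1) follows from the previous stage.

To prove (P3), assume that the left hand side of \eqref{Split} vanishes for two distinct points. If $s=s'=0$, the previous stage applies. If not, we may assume $s\neq0$, by exchanging the two points. Both terms on the right of \eqref{Split} vanish. By (c), the first one gives $z=z'$, hence $s\neq s'$. By (a), the second one then gives $z=x$. So both points are on $\Lambda_\alpha$.

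\medskip
\noindent\emph{Limit step.} We set $\Gamma_\alpha=\bigcup_{\beta<\alpha}\Gamma_\beta$. For $z\in X_\alpha$, we have $\pi_\beta z\to z$ as $\beta\to\alpha$. So $p$ and $q$ extend by continuity to $X_\alpha$, and (P1), (P2), (P4) persist.

Suppose $z\neq z'$ and $\Delta_f(z,z')=0$. By (P1), $\Delta_f(\pi_\beta z,\pi_\beta z')=0$ for $1\leq\beta<\alpha$. Let $\gamma$ be the first coordinate at which $z$ and $z'$ differ. For $\gamma<\beta<\alpha$, the points $\pi_\beta z$ and $\pi_\beta z'$ lie on a common marked line, by (P3) at stage $\beta$. This line can only be $\Lambda_\gamma$. Letting $\beta\to\alpha$, we get $z,z'\in\Lambda_\gamma$, which proves (P3).

\begin{proof}[Proof of Theorem \ref{Disc}]
Set $X=X_\cc$ and $C=\{p\leq0\}\cup\{q\leq0\}$. These two closed sets contain $-2e_0$ and $2e_0$ respectively, and they are disjoint by (P2). So $C$ is disconnected.

Let $z\in X\setminus C$. Its support is countable, and $\cc$ has uncountable cofinality. So there is $\alpha<\cc$ with $z=x_\alpha\in X_\alpha$. By the successor step, $z$ lies on a marked line $\Lambda_\gamma$. In particular, this applies to the points $te_0$ with $|t|<2$. Each marked line contains at most one of them. Hence $|\Gamma_\cc|=\cc$, and $X$ is isometric to $\ell^1(\cc)$.

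We may assume that (P4) holds on $\Lambda_\gamma$ as it is written. Set $y=x_\gamma-r_\gamma e_\gamma$. Then
$$\min(p,q)(y+te_\gamma)=t,\text{ for all $t\in\R$.}$$
So $C\cap\Lambda_\gamma=\{y+te_\gamma\mid t\leq0\}$, and $z=y+te_\gamma$ for some $t>0$. Since $d_C\geq\min(p,q)$, we have $d_C(y+te_\gamma)=t$ for all $t\geq0$. Thus $y$ is a luminosity point for $z$, and $d_C(z)=\min(p,q)(z)$.

Finally, let $y'\in P_C(z)$, and choose $f\in\{p,q\}$ with $f(y')\leq0$. Then $f(z)-f(y')\geq d_C(z)=\|z-y'\|$, hence $\Delta_f(z,y')=0$. By (P3) and the disjointness of the marked lines, $y'\in\Lambda_\gamma$. It follows that $y'=y$, and $C$ is a Chebyshev sun.
\end{proof}

\begin{rem}
We do not know whether Theorem \ref{Disc} has a separable version, what the least dimension of a non-contractible sun is, or whether ``cell-like'' can be replaced by ``contractible'' in Theorem \ref{FinDim}.
\end{rem}

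\appendix
\section{Some estimates}\label{App}
\begin{proof}[Proof of Lemma \ref{Ext}]
Set $\omega(a)=1/(2+2e^{-a})$, so that $0<\omega<1/2$ and $0<\omega'\leq1/8$. On the half-plane $\{b\leq a\}$, define
$$\Psi(a,b)=a-\omega(a)(1-e^{b-a}).$$
Its partial derivatives
$$\partial_a\Psi=1-\omega'(a)(1-e^{b-a})-\omega(a)e^{b-a},\qquad\partial_b\Psi=\omega(a)e^{b-a}$$
are positive. Their sum is $1-\omega'(a)(1-e^{b-a})$, which is $<1$ when $b<a$.

Let $h=\Psi(f,g)$. Then $0\leq f-h\leq\min(1/2,f-g)$, and $f-h$ vanishes exactly where $f=g$. If $z\neq z'$, at least one of the points $(f(z),g(z))$ and $(f(z'),g(z'))$ lies in $\{b<a\}$. Hence so do their proper convex combinations. Since $f$ and $g$ are $1$-Lipschitz, the mean value theorem gives $|h(z)-h(z')|<\|z-z'\|$, that is, $\Delta_h(z,z')>0$.

Now define
$$E(z,s)=s+e^{-s}f(z)+(1-e^{-s})h(z).$$
Property (a) follows from $\partial_sE=1-e^{-s}(f-h)$, property (b) from $h\geq g$, and property (c) from
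$$\Delta_{E(\cdot,s)}\geq e^{-s}\Delta_f+(1-e^{-s})\Delta_h.\qedhere$$
\end{proof}

\end{document}
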